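# A computer-free proof that three cops suffice on 18 vertices

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let c(G) be the cop number of a graph G.

**Theorem.** Every connected graph G with at most 18 vertices has c(G) ≤ 3.

The bound 18 is sharp, because the Robertson graph has 19 vertices, degree 4 and girth 5 [1, 6]. The question is due to Andreae [2]. Hosseini [5] settled it up to 15 vertices, and Turcotte and Yvon [7] proved the theorem.

Their proof is the only one I know of. It computes the cop numbers of about 1.7·10⁹ graphs, and then generates and tests about 10⁷ further candidates with a purpose-built merging algorithm. They ask for a non-computational proof.

**What is new.** This paper gives such a proof, using no result of [7]. Two cops stay near fixed vertices while the third chases the robber. One of the two steps out for a single move to block him, and this forces edges into the graph (Lemma 4). A case analysis remains, but its cases are subcubic graphs on at most ten vertices, and it is written out in full. The further results of [7] on 11 and 19 vertices are not reproved.

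A *hole* is an induced cycle of length at least 4. Connected graphs without holes have cop number 1. A *corner* is a vertex x with N(x) ⊆ N[y] for some y ≠ x. We use three published facts, all proved by hand.

* **(F1)** [4] If K is a retract of a connected graph G, then c(G) ≤ max{c(K), c(G−K)+1}, where c(G−K) is the maximum over components. Deleting a corner, or a component of G−N[v], gives a retract.
* **(F2)** [3] The only connected graph with at most 10 vertices and c ≥ 3 is the Petersen graph.
* **(F3)** [3] If K is connected, c(K) ≥ 3 and |K−N[v]| ≤ 5, then K−N[v] is a 5-cycle.

Lemma 1 and the "jump" below adapt ideas from [3]. Splitting by maximum degree, and letting a stationary cop step out, follow [3, 7]. The pentagon count in Lemma 10 imitates [6].

We write θ(i,j,k) for two vertices joined by internally disjoint paths of lengths i, j, k.

## 2. Tools

Let G be a smallest counterexample, with maximum degree Δ. By (F1) and (F2), G has no corner, and every G−N[u] is connected with cop number at least 3.

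### Safe vertices

For a position C = (c₁,c₂,c₃) of the cops, let W(C) be the set of *safe* vertices: those from which the robber escapes forever when the cops are to move. This set is nonempty. The robber always replies by moving to a safe vertex, and we have a contradiction when he cannot. If C and C′ differ by one move, then W(C′) ⊆ N[W(C)].

A cop *attacks* by moving next to the robber, and *blocks* y by moving so as to dominate y. The robber is *surrounded* if all his neighbours are dominated. A vertex is *private* to a cop if he alone dominates it.

Let T(C) be the union of the components of G−N[C] that meet W(C). The *private edges* of cop i join T(C) to his private vertices, and Dᵢ is the set of their ends in T(C). Write ∂S = N[S]∖S.

**Lemma 1.** Let x ∈ W(C), and let S be its component in G−N[C].

(a) If a cop has at most one private vertex in ∂S, the robber can be confined to a proper subset of S. If he has at most one in ∂T(C), then T(C′) ⊊ T(C) for some C′.

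(b) If |S| ≤ 2, every cop has at least two private vertices in ∂S, one of them adjacent to x.

*Proof.* (a) He moves to that vertex. If there is none, he walks until he dominates a vertex of the set. The boundary stays dominated.

(b) For S = {x} this follows from (a). Let S = {x,y}. A cop with fewer than two moves as in (a), and a cop with none adjacent to x blocks y. Either move contradicts the first case. ∎

So surrounding wins if Δ ≤ 5, or if some cop has at most one private neighbour of the robber. Also:

**(E)** If Δ ≤ 4 and S = {x,y}, then ∂S has six vertices: one private neighbour of x and one of y for each cop.

**Lemma 2.** Let T = T(C).

(a) If Δ ≤ 6, then |T| ≥ 2.

(b) If T is an edge xy and x is safe, then x has at least four neighbours outside each N[cᵢ]. Hence |T| ≥ 3 if Δ ≤ 5.

(c) If Δ ≤ 5 and |T| = 3, then every |Dᵢ| ≥ 2.

*Proof.* (a) If T = {x}, cop i has exactly two private neighbours pᵢ, pᵢ′ of x. Moving cop 1 to p₁ forces the robber to p₁′. After (c₁,p₂,c₃) his reply lies in N[x], so it is p₂′. By symmetry, both of p₁, p₁′ are adjacent to both of p₂, p₂′. Then (p₁,p₂,c₃) dominates N[x].

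(b) Otherwise, say, the neighbours of x outside N[c₁] are y, p₂, p₃, with pᵢ private to cop i. Cop 2 has a private neighbour q of y, and (c₁,q,p₃) forces the robber to p₂. After (c₁,c₂,p₃), his reply is y or a neighbour of y private to cop 3. In the first case (c₁,p₂,c₃) wins from C. So cop 3 can block y and p₂ together. Likewise cop 2 can block p₃. Doing both surrounds x and wins.

(c) Each cop has two private vertices in ∂T, by Lemma 1(a). Suppose D₁ = {z}. A robber in T−z loses when cop 1 blocks z with the others at c₂, c₃, by Lemma 1(b). So W(C) = {z}, no Dᵢ is a single vertex other than z, and no cop can attack z while ∂T ∩ N(z) stays dominated.

Thus cops 2 and 3 each have zero or at least two private neighbours of z. One has none, so say D₂ = T−z. If z has one neighbour in T, cop 2 blocks it. Otherwise cop 1 dominates ∂T ∩ N(z), also D₃ = T−z, and cops 2 and 3 block T−z. In both cases z is surrounded. ∎

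### Two cops at home

Give cops 1 and 2 *homes* u and v. Put A = N(u)∖N[v], B = N(v)∖N[u], W(c) = W(u,v,c) and T(c) = T(u,v,c).

A component of G−N[u]−N[v] that meets one W(c) meets them all, and it contains a hole. Let F = F(u,v) be the union of these components. A *branch vertex* w has degree at least 3 in F, and we put U_w = F−N[w]. A *lone* neighbour of x ∈ F is its only neighbour in A, or its only neighbour in B. An attack from a lone neighbour opens no way out of F.

Cop 3 can *jump* between any two vertices of N[u] by exchanging roles with cop 1. Sending cops 1 and 2 home gives:

**(R)** If r ∈ W(a,b,c) with a ∈ N[u] and b ∈ N[v], then N[r] meets W(c′) for every c′ ∈ N[c].

**Lemma 3.** Let Δ ≤ 5. Let xy be a component of T(w), with N_F(x) = {p,y} and N_F(y) = {x,q}. Then x ∈ W(w) ∪ W(q) and y ∈ W(w) ∪ W(p). Each of x, y has neighbours in both A∖N(w) and B∖N(w).

*Proof.* Say x ∈ W(w). Lemma 1(b) gives its neighbours, and an attack from p forces the robber to y. If cop 1 or 2 had no private neighbour of y, he would block x while cop 3 returns to w, surrounding y. ∎

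In this situation we can *drive* the robber from x to p: cop 3 goes to q while x is attacked from a lone neighbour.

### Chasing round a hole

Call a component of F *circular* if it has a hole Z = z₀…z_{ℓ−1} and a *level* function h, with values in ½ℤ modulo ℓ, such that:

1. h(zᵢ) = i;
2. adjacent vertices differ in level by at most 1, and by at most ½ unless both levels are integers;
3. no vertex of W(zᵢ) has level within 1 of i.

A *twin* of zᵢ is another vertex of level i with neighbours at both levels i±1.

We use these standard levels. A piece attached only to zᵢ gets level i, and a piece attached only to zᵢ and zᵢ₊₁ gets i+½. A single vertex adjacent to zᵢ₋₁, zᵢ₊₁ and possibly zᵢ gets i. Condition 3 holds if there are no twins and the pieces are trees of edges and triangles, since cop 3 walks straight at the robber. It also holds, by surrounding, if Δ ≤ 5 and the pieces have at most two vertices.

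The *lead* of r ∈ W(zᵢ) is h(r)−i, taken in (1, ℓ−1). Let λ be the least lead.

**Lemma 4.** The number λ is an integer, and z_j ∈ W(z_{j−λ}) if z_j has no twin. Suppose that z_j and z_{j+1} have no twins and that t ∈ N(v) is adjacent to z_{j+1}. Then z_j has a neighbour b ∈ B, called an *exit*, with b ∈ W(u,t,z_{j−λ+1}).

*Proof.* Start with lead λ and let cop 3 step forward. The reply has lead greater than −1, hence at least λ, so the robber advances by exactly one level. This repeats forever, and we call it the *run*. The first sentence follows.

If the robber ever fails to advance, cop 3 keeps the lead in [−1,λ) by stepping towards him whenever it has absolute value at least 1. Hence:

(∗) *A robber who fails to advance must leave F before cops 1 and 2 are both home.*

Now let cop 2 step to t, for one move, when the robber is on z_j. ∎

By (R), the exit b has neighbours in W(z_{j−λ+1}) and W(z_{j−λ+2}). If F is connected, their levels lie respectively in

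[j+1, j+ℓ−λ) and [j+2, j+ℓ−λ+1).  (1)

The lemma also holds with u and v exchanged, and for both orientations of Z, each with its own λ. So having a neighbour in B, or in A, *spreads* along every twin-free arc of Z. Since b ∉ N[t], a lone neighbour of a vertex of such an arc is not adjacent to the next vertex of the arc.

## 3. Cycles and the Petersen graph

**Lemma 5.** Let Δ ≤ 5 and let F be a cycle Z of length ℓ.

(a) No vertex of N(u) ∪ N(v) has two neighbours at distance 2 on Z. Also λ = 2 for some orientation.

(b) ℓ ≥ 7.

(c) Δ = 5.

*Proof.* Since G−N[u] and G−N[v] are connected, spreading gives every zᵢ neighbours in both A and B.

(a) We claim that W(a) meets {zᵢ,zᵢ₊₁} for every a ∈ N(u) adjacent to zᵢ₋₁. This holds when zᵢ ∈ W(u). Assume it for i, and let a′ ∈ N(u) be adjacent to zᵢ.

* If zᵢ₊₁ ∈ W(a), cop 3 jumps to a′.
* If zᵢ ∈ W(a) has a lone neighbour in B, cop 2 attacks from it, forcing the robber to zᵢ₊₁. He then returns while cop 3 jumps to a′.
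* Otherwise a′ is the only neighbour of zᵢ in N(u). Cop 1 attacks from a′, and then cop 3 goes to u.

This proves the claim for i+1, hence for all i. If a were also adjacent to zᵢ₊₁, the attack on zᵢ would win. The case of N(v) is symmetric. Finally, cop 3 can attack from N(u) and then follow the robber along Z, with lead 2.

(b) By (1) and (a), an exit has two neighbours at distance at least 3, so ℓ ≥ 6. Let ℓ = 6, let g be an exit adjacent to z₀ and z₃, and say z₁ ∈ W(g). Drive the robber to z₀. The attacker stays, the other home cop blocks z₅, and cop 3 returns to g. The robber moves to some e ∉ Z. By (R), e has neighbours in {z₁,z₂,z₄,z₅} and in {z₂,z₃,z₄}. As e ~ z₀, this contradicts (a).

(c) Let Δ ≤ 4 and λ = 2. Each zᵢ has exactly one neighbour in A and one in B. The neighbours on Z of any such vertex are pairwise at distance at least 3.

Force the robber to the exit e ∈ B at z_j, and move to (s,v,z_j) with s ∈ A. If e has three neighbours on Z, this shows that no s has the same three. If e has two, z_j and z′, take s ~ z′. The robber must move to a vertex e* ∈ A, the *partner* of e, which is adjacent to neither z_j nor z′. By (R), e* has neighbours on Z. The same holds with A and B exchanged.

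If ℓ ≥ 9, at most seven vertices of A ∪ B have neighbours on Z. So ℓ = 9, and one side has just three such vertices, each with three neighbours on Z. Then there are no partners, and the other side has the same triples, a contradiction.

So all these vertices have two neighbours on Z, and ℓ = 8. Suppose e ~ z_j and e* ~ z_{j+1}, with e on either side. When the run reaches z_j, cops 1 and 2 move to the partners of its two outside neighbours and win. Hence the pairs of e and e* are disjoint and nonadjacent, which makes every pair antipodal. So some s′ ∈ B has the same pair as e* ∈ A, and (u,s′,e) traps the robber on e*. ∎

**Lemma 6.** The following is impossible: H = G−N[u] retracts onto a Petersen graph P, |H−P| ≤ 2, all of H−P maps into N[v] for some v ∈ P, and the hexagon Z = P−N[v] has a neighbour in N(u).

In particular, H is not the Petersen graph, with or without one added corner.

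*Proof.* With cop 1 on u, a cop who reaches the robber's image follows it forever. This confines the robber to H−P, where the third cop catches him. So a vertex of H−P counts as dominated while cop 2 is on v or on its image.

Hence Lemma 4, and the proof of Lemma 5(a) for N(u), apply to Z, with lone neighbours in N_P(v). The proof of Lemma 5(b), with g ∈ N_P(v), gives a vertex outside Z with two neighbours at distance 2 on Z. Neither N(u) nor H contains one.

For the last sentence, choose v adjacent to the corner, if there is one, and recall that G−N[v] is connected. ∎

**Lemma 7.** Let T = T(C) be connected, with |T| ≤ 4. Suppose that cop 3 has exactly two private edges px₁ and qx₂, that they are disjoint, and that T has a unique shortest x₁–x₂ path R.

(a) If Δ ≤ 4, then D₁ and D₂ do not both meet R.

(b) If Δ ≤ 5, |T| = 3 and G−N[c₁] is subcubic, then D₂ does not meet R.

*Proof.* Let Z consist of R and q, c₃, p, omitting c₃ if p ~ q. Give T−R the standard levels, and give the rest of F(c₁,c₂)−Z the level halfway between q and p. Then F is circular, since W(p), W(c₃) and W(q) lie in N[T].

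If the conclusion fails, spreading along R leaves p only two neighbours in F. So Z has no twins, and spreading round Z gives F = Z. This contradicts Lemma 5. ∎

**Corollary 8.** |T(C)| ≥ 4 if Δ ≤ 4. The same holds if Δ ≤ 5 and G−N[c₁] is subcubic.

*Proof.* Let |T| = 3. At most eight edges leave T, or at most five within G−N[c₁] in the second case. So some cop (cop 2 or 3 in the second case) has exactly two private edges. By Lemma 2(c) every Dᵢ meets R, contradicting Lemma 7. ∎

## 4. When G−N[u] is subcubic

**Lemma 9.** If H = G−N[u] is subcubic and |H| ≤ 14, then H has at least twelve vertices of degree 3. If also |H| ≤ 13, then H is triangle-free.

*Proof.* Let K be a smallest retract of H with c(K) ≥ 3. It has no corner, so its triangles are disjoint and consist of vertices of degree 3. Every component of every K−N[v] has a hole.

Let K have t triangles and s *plain* vertices, meaning vertices of degree 3 in no triangle. Then s+t is even, and the lemma follows if s+t ≥ 12. Assume s+t ≤ 10.

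Let ε be the number of edges minus the numbers of vertices and triangles, so ε(K) = (s+t)/2. If v has degree 3 and j plain neighbours, deleting N[v] lowers ε by 2+j. Call v *good* if ε(K−N[v]) ≤ 0.

A good vertex exists. This is clear if s+t ≤ 4. At most 14−s−3t vertices have degree 2, so at most 28−2s−3t edges join plain to non-plain vertices. This is less than s when s+t = 10, and less than 2s when s+t = 8. When s+t = 6 we have 3s > 2(14−s−3t), so some vertex of degree 3 has a plain neighbour.

Let v be good. Each component of K−N[v] has exactly one hole. Lemmas 1 and 4 hold for two cops on K, with cop 1 omitted. Let Z be the hole of a safe component.

Suppose Z has no neighbour in N(v), and let z_{j+1} be a vertex of Z at least distance d from v. During the run, cop 2 walks along a shortest path and blocks z_{j+1} just as the robber is on z_j. He turns back as soon as the robber fails to advance. By (∗), z_j has a path of length d to v avoiding cop 2. Repeating this backwards round Z, every vertex of Z has its own pendant piece. Since |K−N[v]| ≤ 10, we get ℓ ≤ 5.

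If ℓ = 4, some piece, say at z₂, is a single vertex, and z₂ ∈ W(z₀) contradicts Lemma 1(b). If ℓ = 5, then K−N[v] is a pentagon with five leaves. A vertex z ∈ Z whose leaf has largest degree in K has as many plain neighbours as v. So z is good, and K−N[z] is not of this form. Replace v by z.

Thus every safe component is a cycle whose vertices all have neighbours in N(v). At most six such edges exist, so there is only one safe component. By (1), each vertex of N(v) has zero or two neighbours on it. If ℓ = 4, the robber is surrounded. So ℓ = 6, K is cubic on ten vertices, and H = K is the Petersen graph, contradicting Lemma 6. ∎

**Lemma 10.** If Δ ≤ 5, then H = G−N[u] is not cubic on twelve vertices.

*Proof.* Suppose it is. Then H is triangle-free, so every H−N[v] has eight vertices and nine edges. By Corollary 8, deleting from it the closed neighbourhood of a vertex of degree 3 leaves no isolated vertex.

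Suppose H has a 4-cycle Q, and take v at distance 2 from Q. In H−N[v], some vertex of Q has degree 2, and hence so does the opposite one. The other two are branch vertices, joined to distinct vertices y, y′ of the tree formed by the remaining four vertices. Some vertex of the y–y′ path has degree 2, since otherwise a leaf would be isolated as above. That vertex has a neighbour in B. This spreads to the branch vertices of Q, which is impossible. So H has girth at least 5.

A vertex v lies on four pentagons if H−N[v] = θ(1,4,4), and on three otherwise. Since 5 does not divide 36 or 37, at least two vertices are of the first kind. Take one. Let F consist of the edge mw and the paths m x y p w and m x′ y′ p′ w.

By Lemma 3, at w and at m, the six vertices of degree 2 have neighbours in A. Drive the robber from x to m with cop 2. Then cop 1 blocks x′ and cop 3 returns to w. The robber moves to some e ∈ N(u). By (R), e has a neighbour in W(m), so **e has two neighbours at distance 2 in H**. Similarly w has a neighbour in N(u).

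Each b ∈ B has two neighbours in F, one of them in T(w). Say they are x and r; the other cases are the same. While cop 2 blocks y, cop 3 goes through w to m, forcing the robber to b. Then cop 2 returns and cop 1 blocks r. So b has a neighbour in N(u). Using the second choice of v as well, every vertex of H has a neighbour in N(u).

Now start all three cops on u. One attacks from N(u) and then follows the robber. A second jumps within N[u], blocking either of the robber's two continuations at each step. This steers the robber along any non-backtracking walk, and in a connected cubic graph such walks reach every directed edge. Steer him so that both continuations are neighbours of e, and jump to e. ∎

**Proposition 11.** We have 4 ≤ Δ ≤ 6, and G−N[u] is not subcubic for some u of degree Δ.

*Proof.* Clearly Δ ≥ 3, and Δ ≤ 6 by (F2) and Lemma 6. Suppose H = G−N[u] is subcubic for every u of degree Δ. By Lemmas 9 and 10, |H| ≥ 13, so Δ ≤ 4.

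Let Δ = 3. By Lemma 9, at most six vertices lie within distance 2 of any vertex of degree 3. As G has no corner, some x ∈ H has two neighbours in N(u). By parity, its neighbour in H has degree 3 in H. So seven vertices lie within distance 2 of x, a contradiction.

Let Δ = 4, and let X be the set of vertices of degree 4. For u ∈ X, the graph H is triangle-free, with twelve vertices of degree 3 and one vertex s of degree 2.

No triangle uaa′ exists. Indeed, the other two neighbours of u have neighbours in H, and one of these lies in X and has no neighbour in the triangle. That contradicts triangle-freeness for this vertex.

So G has 35−k edges, where k = Σ_{a∈N(u)}(4−deg a) does not depend on u ∈ X. As G is connected and not regular, k ≥ 1. Of the 12−k paths of length 2 from u, at most one ends outside X, and |X| ≥ 12−k.

Hence u has at most one neighbour in X. So every vertex of X has at least three neighbours outside X, and therefore none in X. Now 4(12−k) ≤ 35−k gives 5 ≤ k ≤ 8. Each u ∈ X has exactly k−4 neighbours of degree 2, and G has at most k−3 such vertices. So (12−k)(k−4) ≤ 2(k−3), which is false. ∎

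## 5. The case Δ = 4

Call u, v a *far pair* if both have degree 4 and their distance is at least 3. One exists by Proposition 11.

For a far pair, |F| ≤ 8. The graph F is not a cycle, by Lemma 5, nor two 4-cycles, by surrounding. So it has a branch vertex. By Corollary 8, F is subcubic on eight vertices, and for every branch vertex w the set U = U_w = T(w) has four vertices, none isolated.

If w has a neighbour in A, say that cop 1 is *linked*, and likewise for B and cop 2. When cop 1 is linked, v, w is a far pair with branch vertex u and the same U.

**Step 1. U is connected.** Otherwise U consists of two edges xy and x′y′. By (E), some m ∈ N_F(w) is adjacent to, say, x and x′. Let p ∈ N_F(w) be adjacent to y. Then p ≁ y′, or U_m would have an isolated vertex.

Drive the robber from x to m with cop 1. Then cop 2 blocks x′ and cop 3 returns. The robber moves to a neighbour e ∉ F of m, and e has a neighbour in U by (R). By symmetry, e ∈ A and e is adjacent to x or y.

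If e ~ x, then (e,v,p) traps a robber on x. If e ~ y, then (e,v,m) forces him from y to p, and (e,v,w) forces him to some g ∈ A. But then (g,v,m) surrounds y.

**Step 2. Every |Dᵢ| ≥ 2.** Each cop has two private vertices in ∂U, by Lemma 1(a). If Dᵢ = {x}, put cop i on x. The vertices of U∖N[x] become unsafe by Lemma 1(b), and at most three others are undominated. This contradicts Corollary 8.

**Step 3. |D₃| ≥ 3, and likewise for a linked cop.** Suppose D₃ = {x₁,x₂}. Let Pᵢ be the set of common neighbours of w and xᵢ in F. Step 1, applied at other branch vertices, gives in turn:

* P₁ ∩ P₂ = ∅;
* no edge joins P₁ to P₂, as the third neighbour of w would lie in both;
* x₁ ≁ x₂.

So F is circular, with Z = w p x₁ … x₂ q. Outside Z lie a neighbour n of w and at most one vertex e ∈ U.

Suppose e is absent or is not a twin. By Step 2 and spreading, every vertex of Z without a twin has neighbours in both A and B. Then w or p has degree 5.

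So e is a twin, and x₁, x₂ are branch vertices. If n ≁ p, the previous paragraph applies at x₁ in place of w. If n ≁ q, it applies at x₂. Otherwise U_{x₁} and U_{x₂} are each a triangle with a pendant edge, and consist of branch vertices. By Step 2, each has exactly two edges to A and two to B. So at x₁ there is a linked cop with |Dᵢ| = 2, and the previous paragraph applies to him.

**Step 4. If w has degree 4, or no branch vertex of F does, then every cop has at least three private edges. Hence U is a tree.** Suppose cop 2 has only two, ending at x₁ and x₂. Let R be a shortest x₁–x₂ path in U.

If w has degree 4, then |D₁|, |D₃| ≥ 3. By Lemma 7, R is not unique, so x₁ and x₂ have two common neighbours in U. Each has room for one more edge, so exactly one lies in D₃, say x₁. Then x₂ is isolated in U_{x₁}.

In the other case, D₁ and D₂ contain no branch vertex. So U has no 4-cycle, and R is unique. By spreading as in Lemma 7, x₁ and x₂ lie in D₃, so they are leaves of U. Thus |R| ≥ 3 and D₁ meets R, contradicting Lemma 7.

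**Step 5. The shape of F.** Choose w of degree 4 if possible. At most ten edges leave U. If no branch vertex has degree 4, at most nine do, since U contains a branch vertex. So, exchanging cop 3 with a linked cop if necessary, cop 3 has exactly three private edges. As no branch vertex isolates a leaf, U has one of two forms:

* a star with centre s and leaves D₃ = {x₁,x₂,x₃};
* a path x y s t with D₃ = {x,s,t}.

We claim the three edges come from distinct vertices. Otherwise N_F(w) = {p,q,n}, where p has two of them and n has none. Step 1 at p gives n ~ q. Step 3 at q shows that U is the path and q ~ s. Then the triangle wqn is a safe component of F−N[t].

By Lemma 1(a) and (E), each cop has exactly two private neighbours of this triangle. Some cop has none at the robber's vertex r, and by (E) he has one at each other vertex. Two such cops would surround r. So a second cop has private neighbours at r and at another vertex r′. He attacks r while the first blocks r′. He then moves to r while the first returns, and they win. This proves the claim.

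Write N_F(w) = {p₁,p₂,p₃} with pᵢ ~ xᵢ in the star case. In the path case write N_F(w) = {p,m,q} with p ~ x, m ~ s and q ~ t.

**Step 6. The vertex s has degree 4.** Otherwise U−s has three edges to A and three to B, two at each vertex. So cops 1 and 2 can block any two vertices of U−s. In the star, cop 3 pushes the robber to s, where he is surrounded.

In the path, s ∉ W(c) for all c ∈ N[w]. So W(w) ⊆ {x,y} and y ∈ W(p). If y has neighbours in both A and B, one cop attacks y. The other then blocks t while cop 3 returns, surrounding s. Otherwise |D₁| = |D₂| = 2, so no cop is linked and Step 4 applies at s. Then p ≁ q, so T(m) ⊆ {p,x,y}, contradicting Corollary 8.

**Step 7. The contradiction.** Now w and s both have degree 4, and U_s is a tree. In the path case, Step 1 at m shows that m ≁ p, q. So F is θ(3,3,3) or θ(2,3,4), and w and s play symmetric roles. Let f and f′ be the outside neighbours of s and w.

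We can force the robber to f. In the star, attack from f if necessary and then from pᵢ, to get him on s with cop 3 on, say, p₁. Cop 3 moves to x₁ while the others block x₂ and x₃. This is possible because the linked cop reaches all three leaves, and the other reaches at least two. In the path, T(m) has components qt and pxy. Drive the robber from t to s, then block y with the other home cop and attack from m.

By (R), f has a neighbour in U_s, and in the path case also one in T(m). Symmetrically, f′ has a neighbour in U. So ten edges leave U: one to f′, and three private edges for each cop. Say f′ ∈ A. By the above, applied to the linked cop, A−f′ is independent and is matched to three vertices of U that include the leaves.

*Star, f = f′.* The graph G−N[v]−N[f] has at most nine vertices and maximum degree 2. So F(v,f) is a cycle, contradicting Lemma 5.

*Star, f ≠ f′.* Then f ∈ B, and some leaf, say x₃, has two neighbours in A. So (u,f,w) surrounds x₃. Push the robber to s with cop 3 on, say, p₁. Blocking x₂ and attacking from f forces him to x₃.

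*Path, f = f′.* The neighbour of f in T(m) gives a second edge from f to U or to U_s, which is impossible.

*Path, f ≠ f′ and f ∈ A.* Then A = {f,f′,a,a′} with a ~ x and a′ ~ t. The matching from A−f to U_s forces a′ ~ q. This contradicts (E) for the edge qt.

*Path, f ∈ B.* By (E) for qt, three edges join A to {x,y}, and three join B to {x,p}. So y has two neighbours in A, p has two in B, and x has one in each. With cop 3 on m, blocking x surrounds a robber on y or p. An attack on x forces him to one of them.

Hence Δ ≠ 4.

## 6. The case Δ = 5

Fix u as in Proposition 11, and let H = G−N[u]. For v of degree at least 4 in H, write F = F_v. Then |F| ≤ 7 and B = N_H(v).

By Lemmas 2(b) and 5, H has maximum degree 4, and F_v = H−N[v] is connected and subcubic on seven vertices. Every U_w is connected on three vertices. Call a vertex of F *doubled* if it has two neighbours in B.

**Step 1. F is one of the following.**

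1. A pentagon z₀…z₄, a vertex m adjacent to z₂ and z₃, and a vertex whose neighbours lie in {z₄,z₀,z₁}.
2. A hexagon and a vertex m adjacent to z₀ and possibly z₁.
3. A triangle xyz joined to w by paths x p_x w, y p_y w, z p_z w, possibly with the edge p_y p_z.
4. A hexagon with a twin z₀′ of z₀.
5. A 7-cycle.
6. θ(2,3,3).

By Lemma 1(a), each triangle has at least two branch vertices. Suppose a triangle m z₂ z₃ has exactly two, with further neighbours z₁ ~ z₂ and z₄ ~ z₃. These are distinct by Lemma 1(a), and nonadjacent because all U_w are connected. If they have a common neighbour we get type 1, and otherwise type 2.

Next suppose F has triangles, all with three branch vertices. If two share an edge, the other three vertices form a path attached at its ends, giving type 4. Otherwise a triangle xyz has distinct outer neighbours p_x, p_y, p_z. If the seventh vertex missed p_x, then p_x would be adjacent to p_y and p_z, and U_{p_x} would be disconnected. So we get type 3.

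Finally let F be triangle-free, with a branch vertex w. Then U_w is a path, and each neighbour p of w has at most one neighbour on it, since otherwise U_p is disconnected. If an end of the path is not in D₃, the other two vertices are. Putting cop 3 on the other end (if it is a branch vertex), or else on the neighbour of the middle vertex in N(w), contradicts Lemma 2(b). So both ends are in D₃, giving type 2, 4 or 6.

We exclude the types in order, each for all choices of v.

**Step 2. Type 1.** By Lemma 4 and symmetry, z₂ ∈ W(z₀). By Lemma 2(c) and spreading, z₁, z₂ and z₃ have neighbours in both A and B. The two outside neighbours of z₂ are lone exits. They have neighbours in W(z₁) ⊆ {z₃,z₄}, so both are adjacent to z₄. As m is not a corner of G, one home cop can block m. The other blocks z₁ and cop 3 moves to z₄, surrounding z₂.

**Step 3. Type 2.** Again every zᵢ has neighbours in A and B. Let a and b be those of z₀. By (1) in both directions, a is adjacent to z₃ or to both z₂ and z₄. The latter contradicts Lemma 2(b) at T(a), so a ~ z₃.

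If also a ~ z₂, then z₁m must be a safe edge in T(a). An attack from the lone neighbour of z₁ in B forces the robber to m, and cop 3 traps him from z₀. So a ≁ z₂, and (1) gives λ = 2. Likewise b ~ z₃ and b ≁ z₂.

Thus z₅ ∈ W(z₃). Attack z₅ from a lone neighbour. Then block z₁ with the other home cop, and move cop 3 to a. The robber loses on m, so he goes to b. By (R), b has a neighbour in W(a), so b ~ z₄ and a ≁ z₄. Exchanging a and b gives a contradiction.

The remaining types have minimum degree at least 2. If a branch vertex z has a neighbour b ∈ B, then v is a branch vertex of F_z, with neighbours B−b and with the same set U_z. The list therefore gives:

**(S)** If U_z is a triangle, B−b is matched to it. If U_z is a path, each vertex of B−b has at most one neighbour on it, and both ends have neighbours in B−b.

**Step 4. Type 3.** By Lemma 2(c), two vertices of each triangle have neighbours in B. Chasing from w, we reach, up to symmetry, the robber on y with cop 3 on p_x. If the extra edge is present, cop 3 may instead be on p_z. By (S), p_y has a neighbour in B.

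Cop 3 enters the triangle while cop 2 blocks p_y. So y has a lone neighbour b ∈ B with b ≁ p_y. By (R), b has neighbours in W(x) and W(z). By (S) at w, b ≁ w, so b is adjacent to p_x and p_z. By (S) at y, p_z is doubled, so the extra edge is absent.

Since F_b has minimum degree at least 2, w has a neighbour f ∈ B. By (S), B = {f,b_x,b,b_z} with b_x ~ x and b_z ~ z. By (S) at x, p_y is adjacent to b_z or f. In the first case, (u,b_z,p_x) surrounds y. In the second, F_b has a triangle with a vertex w of degree 2, which no remaining type has.

**Step 5. Type 4.** By spreading, z₁,…,z₅ have neighbours in A and B. Let b ~ z₁ and b′ ~ z₅ be in B. Since F_{z₁} and F_{z₅} have type 4 or 6, we get B = {b,b′,g,k}, where z₃ is the only neighbour of k among z₁,…,z₅. Moreover, one of the following holds:

(i) g is adjacent to z₂ and z₄, and z₃ is not doubled;

(ii) g ~ z₃, b ~ z₄ and b′ ~ z₂;

(iii) g is adjacent to b, b′ and k, and b ~ z₄ and b′ ~ z₂.

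By (1), the exit at z₃ has a neighbour of level 0, so we may assume k ~ z₀. In case (i), (u,g,z₀) surrounds z₃ when the run reaches it.

In the other cases, the hexagon and v, b, b′, k induce a Petersen graph. In (ii), F_{z₃} shows that b and b′ have no further neighbours in H; in (iii), degrees show this. So H retracts onto the Petersen graph, with z₀′ ↦ z₀ and with g ↦ k in (ii), g ↦ v in (iii). This contradicts Lemma 6, applied at k.

**Step 6. Type 5.** By (1) and Lemma 5(a), an exit at zᵢ is adjacent to zᵢ₊₃ or zᵢ₋₃. If no vertex were doubled, the exits in B would split Z into pairs. So say z₀ has neighbours b and b′, and let B = {b,b′,g,g′}. Neither b nor b′ is adjacent to z₂ or z₅.

Suppose F_{z₀} has type 6. Say g is adjacent to z₂ and z₅, and g′ only to z₄ among z₂,…,z₅. Then g is lone at z₅, so g ≁ z₆. Every exit at z₆ is thus b or b′, and is adjacent to z₃. Blocking z₀ from one of them shows that both are exits. Then b′ is isolated in F_b, which is impossible.

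So F_{z₀} is a cycle, with g ~ z₂ and g′ ~ z₅. These are lone exits, so g ~ z₆ and g′ ~ z₁. By symmetry, let λ = 2 and b′ ~ z₄. The exit at z₃ for t = b′ is b. Moving cop 3 to z₃ shows that b has a neighbour in H outside N[b′] ∪ N[z₃], namely z₆, g or g′.

Since F_b has type 5 or 6, either b ~ z₆ and b′ ~ g, or b ~ g′ and b′ ~ z₁. These are mirror images, so assume the first. Then F_g is the cycle z₁ z₀ b z₃ z₄ z₅ g′.

In an orientation of Z with λ = 2, force the robber to an exit a ∈ A at z₁. By Lemma 5(a) for F_v and F_g, a is adjacent to none of z₃, z₆, b, z₅. So (u,b′,z₁) traps him.

**Step 7. Type 6.** Now every F_v is θ(2,3,3). In (S), the set B−b is therefore independent and matched to U_z. Choose v so that a branch vertex has a neighbour in B, if possible. Let F be a hexagon together with m adjacent to z₀ and z₃. By Lemma 3 at m, each of z₁, z₂, z₄, z₅ has a neighbour in B∖N(m).

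*None of these four is doubled.* Suppose z₁ has neighbours g and g′, and let B = {g,g′,e,e′}. From F_{z₁}, say e is adjacent to m and z₅, and e′ to z₃ or z₄. Then z₅ is doubled, say by g. From F_{z₅}, e′ is adjacent to z₃ or z₂.

By (S) at z₃, e′ ≁ z₃, so e′ is adjacent to z₂ and z₄. By (S) at z₀, only e′ could be a neighbour of z₀ in B, and that contradicts Lemma 2(b) at T(e′). As F−z₀ is a tree, z₀ ∈ W(c) for some c ∈ F. Then (u,g,z₃) surrounds z₀.

Let b ∈ B be the lone neighbour of z₁. By Lemma 3 we can force the robber to b: cop 2 blocks z₂ while cop 3 goes through m to z₀. So b ≁ z₂, and b has a neighbour in W(z₀). By (S), b ≁ z₃, so b ~ z₄. Likewise some b′ ∈ B is adjacent to z₂ and z₅.

*Neither b nor b′ has a neighbour in B.* If a branch vertex has a neighbour in B, this follows from (S) at z₀ and z₃. Otherwise suppose b has one. Then F_b is the hexagon z₀ z₅ b′ z₂ z₃ m with a vertex adjacent to m and b′. Its branch vertex b′ is adjacent to v ∈ N(b), contrary to the choice of v.

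Chasing from m gives, up to symmetry, z₃ ∈ W(z₁). With cop 1 on u, cops 2 and 3 now play as follows.

* (b,z₂) forces the robber to m. A neighbour of z₃ in B is unsafe, since by (S) it has no neighbour in W(z₃).
* (z₁,z₃) forces him to a vertex of B∖{b,b′}.
* (b,m) forces him to the other such vertex.
* (v,m) traps him.

Hence Δ ≠ 5.

## 7. The case Δ = 6

Keep the notation u, H, F_v and "doubled" from Section 6. By (F1), (F2) and Lemma 6, H has eleven vertices and no corner. Also F_v = H−N[v] is connected whenever v has degree at least 4 in H.

**Step 1. H has maximum degree 4.** Otherwise, by (F3), we may take |B| = 5 and F a pentagon, oriented so that λ = 2. By Lemma 2(b), every zᵢ has exactly two neighbours in B.

Suppose s ∈ B is adjacent to z₀, z₂ and z₃. By Lemma 2(a), z₁ and z₄ lie in W(s). Attacking either from one of its neighbours in B forces the robber to the other neighbour, which by (R) is adjacent to z₂ or z₃. So z₁ and z₄ have the same two neighbours b ~ z₂ and b′ ~ z₃. Then some vertex of B has no neighbour in F, and it is a corner.

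So no such s exists, even after rotation. By (1), the exit at zᵢ is adjacent to zᵢ₊₂, and the five exits are distinct. Thus B = {t₀,…,t₄} with N_F(tᵢ) = {zᵢ₋₁,zᵢ₊₁}. Say z₀ ∈ W(v). Then (u,t₁,t₀) forces the robber to t₄, and (u,v,z₄) traps him.

Now F has six vertices, and it is subcubic by Lemma 2(a). No further vertex is adjacent to opposite vertices z₀, z₂ of a longest hole of length 4, since then |T(z₀)| ≤ 1. Considering a longest hole, F is one of:

* a 4-cycle with trees or triangles attached;
* a pentagon with one more vertex;
* the triangular prism;
* a hexagon, possibly with the chord z₀z₃.

Again we exclude these in order, each for all v.

**Step 2. The 4-cycle.** Let z₀ be a branch vertex. By Lemma 1(b), z₂ has a neighbour in B, and hence every zᵢ has one. Here W(zᵢ) = {zᵢ₊₂}. So the exit at zᵢ is adjacent to zᵢ, zᵢ₊₁ and zᵢ₊₂, but not to zᵢ₋₁. Then z₀ has three neighbours in B, which is impossible.

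**Step 3. A pentagon and a vertex s adjacent to z₀, z₂, z₃.** Exactly as in Step 1, z₁ and z₄ have common neighbours b ~ z₂ and b′ ~ z₃, and b′ ∈ W(u,b,s). Moving cop 3 to z₃ traps the robber.

**Step 4. A pentagon and a vertex m adjacent to z₀ and possibly z₄.** We may label so that λ = 2. Exits bᵢ exist at every zᵢ, by Lemma 1(b) and spreading.

The lone exit b₀ is adjacent to z₂ but not to z₄, so it is neither b₃ nor b₄. Hence b₃ and b₄ are the two neighbours of z₁ in B. So b₃ is the only possible exit at z₃, which gives b₃ ≁ z₄. As b₃ has a neighbour in W(z₂), we must have b₃ ~ m ~ z₄.

Now b₄ is lone at z₄, so every exit at z₂ is adjacent to z₃. Blocking z₃ from one such exit gives a second. With b₃, the vertex z₃ has three neighbours in B, which is impossible.

For the next two steps, let z be a branch vertex with a neighbour b ∈ B, and let U_z be an edge. The remaining possibilities for F_z give:

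**(S′)** Both vertices of U_z have neighbours in B−b. Either each vertex of B−b has a neighbour in U_z, or B−b induces a path whose ends are matched to U_z. Only when F_z is a prism is a vertex of B−b adjacent to both, and then both are doubled.

**Step 5. A pentagon with a twin z₀′.** Chasing from z₄ gives, up to symmetry, z₁ ∈ W(z₄). So z₁ has a neighbour b ∈ B. By (S′), z₄ has a neighbour b′ ∈ B−b. Let B = {b,b′,g,g′}.

By (S′) at z₁ and z₄, each of g, g′ has a neighbour in {z₃,b′} and one in {z₂,b}. If g ≁ g′, both are adjacent to z₂ and z₃. Then g has degree 4 in H, as it is not a corner, and g′ has degree at most 1 in F_g. This is impossible, so g ~ g′.

Only b and b′ can now be neighbours of the twins in B. As neither twin is a corner, each has exactly one of them, say b ~ z₀. With the robber on z₁, cop 3 moves to z₀ and cop 2 blocks z₂. The robber goes to z₀′. Cop 2 returns and surrounds him with only one private neighbour.

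**Step 6. The prism.** Each b ∈ B has a neighbour in F, as it is not a corner. By (S′), every B−b is a path. So B is a 4-cycle, and only four edges join B to F. But by (S′), having a neighbour in B passes from a vertex of F to its non-neighbours in F, and hence to all six vertices.

**Step 7. A hexagon with chord z₀z₃.** By Lemmas 2(a) and 1(b), z₂ and z₄ each have two neighbours in B∖N(z₀). Likewise z₁ and z₅ each have two in B∖N(z₃).

So F_{z₂} must be a chordless hexagon z₀ z₅ z₄ g′ v g, and z₂, z₅ have the same neighbours in B. Similarly so do z₁, z₄. All these neighbours lie in B−g. One of them therefore has four neighbours in F, which is impossible.

**Step 8. The hexagon.** Now every F_v is a hexagon, and each zᵢ has a neighbour in B. If z₀ is doubled, F_{z₀} shows that the other two vertices of B are adjacent to z₂ and z₄ respectively, and neither is adjacent to z₃.

Opposite vertices are not both doubled. Otherwise they share two neighbours b and b′. Then b has degree 4 in H, as it is not a corner, and b′ has degree at most 1 in F_b.

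Each pair zᵢ, zᵢ₊₃ has a common neighbour bᵢ ∈ B. We have just seen this if one of them is doubled. Otherwise, by (1), the only alternative is that the lone neighbour b of zᵢ is adjacent to zᵢ₊₂ and zᵢ₊₄. Then F_b shows that zᵢ₊₃ is doubled, a contradiction.

The vertices b₀, b₁, b₂ have no further neighbours on the hexagon. Indeed, b₀ ~ z₁ would double z₀ and z₁, and hence z₃. They are also independent, since if b₀ ~ b₁, then F_{b₀} shows that z₁ and z₄ are both doubled. So H is a Petersen graph P together with one vertex m.

As m is not a corner, it has nonadjacent neighbours p and q, with common neighbour x in P, and a third neighbour v′ ∉ N[x]. Use v′ as the home of cop 2, and let the run reach x on the hexagon P−N[v′]. Cop 2 moves to m. Cop 3 blocks the third neighbour of x in P, which he can do since P has diameter 2. The robber is surrounded, and cop 3 has at most one private neighbour of x.

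Hence Δ ≠ 6. This contradicts Proposition 11 and proves the theorem. ∎
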